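\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\D}{\mathcal{D}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eah}{\mathcal{E}^{\mathrm a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Sharp hitting frequencies for spherical targets in moduli space}
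\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the visits of a discrete Teichm\"uller geodesic $g_1\xi,\dots,g_n\xi$ to the $n$th member $B_n$ of a nested family of spherical targets. For any ergodic $\SL(2,\R)$--invariant measure $\mu$, with no regularity assumed of the targets, we prove that this count is almost surely asymptotic to $n\mu(B_n)$ if and only if $\sum_n n^{-1}e^{-sn\mu(B_n)}$ converges for every $s>0$. Dowdall and Work had obtained the asymptotic along a subsequence. We also show that the threshold for eventually always hitting has order $(\log\log n)/n$, and deduce an iterated logarithm law for the approach to a point of moduli space. The same method gives exponential mixing of all orders for bounded measurable spherical functions.
\end{abstract}

\section{Introduction}

Let $T$ be a measure preserving transformation of a probability space and let $B_1\supset B_2\supset\dotsb$ be measurable sets. The shrinking target problem asks whether a typical orbit has $T^nx\in B_n$ infinitely often. A uniform version of the problem asks how many of the points $Tx,\dots,T^nx$ lie in $B_n$. The expected number is $n\mu(B_n)$. One would like to know when the actual number is asymptotic to this, and when it is at least eventually positive. For independent trials both questions are decided at the scale $\mu(B_n)\approx(\log\log n)/n$. Reaching that scale in a deterministic system takes exponential tail bounds, and these are normally available only for targets with regular boundary.

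\paragraph{Moduli space of differentials.}
We use the setting of Dowdall and Work \cite{DW}. Let $\M$ be the moduli space of a finite type surface of negative Euler characteristic, other than the thrice-punctured sphere. Let $\pi\colon\D\to\M$ be the bundle of unit area abelian or quadratic differentials. The group $G=\SL(2,\R)$ acts on $\D$, and $g_t=\operatorname{diag}(e^t,e^{-t})$ is the Teichm\"uller geodesic flow. A set or function is \emph{spherical} if it is invariant under $K=\mathrm{SO}(2)$. Throughout, $\mu$ is an ergodic $G$--invariant probability measure on $\D$. Targets are taken to be Borel, which costs nothing since null sets play no role.

\paragraph{Shrinking targets.}
Let $B_1\supset B_2\supset\dotsb$ be spherical sets of positive measure, and write
\[S_n(B)(\xi)=\#\{1\le i\le n\mid g_i\xi\in B\},\qquad L_n=n\mu(B_n).\]
The main theorem of \cite{DW} says that almost every $\xi$ has $g_n\xi\in B_n$ infinitely often exactly when $\sum\mu(B_n)=\infty$, and that if $L_n$ is unbounded then $S_n(B_n)/L_n\to1$ almost everywhere \emph{along a subsequence}. We determine exactly when the whole sequence converges. Define the \emph{critical exponent}
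\begin{equation}\label{eq:beta}
\beta=\inf\Big\{s>0\;\Big|\;\sum_{n\ge1}\frac{e^{-sL_n}}{n}<\infty\Big\}\in[0,\infty].
\end{equation}
For instance, $\beta=0$ if $L_n/\log\log n\to\infty$, and $\beta=1/a$ if $L_n\sim a\log\log n$.

\begin{theorem}\label{thm:main}
For any nested family of spherical targets, $S_n(B_n)/L_n\to1$ almost everywhere if and only if $\beta=0$. More precisely, there is a constant $C_\mu$ such that the following hold almost everywhere.
\begin{enumerate}
\item If $C_\mu\sqrt\beta<1$, then $\displaystyle\limsup_{n\to\infty}\Big|\frac{S_n(B_n)}{L_n}-1\Big|\le C_\mu\sqrt\beta$.
\item If $0<s<\min(\beta,1)$, then $\displaystyle\liminf_{n\to\infty}\frac{S_n(B_n)}{L_n}\le\frac{s}{|\log(1-s)|}<1$.
\end{enumerate}
\end{theorem}

Next let $\eah$ be the set of $\xi$ that \emph{eventually always hit}, meaning that $S_n(B_n)(\xi)\ge1$ for all large $n$. Write $\norm h$ for the operator norm on $G$ and $\vol$ for Haar measure. Call the family \emph{thin} if there is $a>0$ with
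\[\sup_{\xi}\ \vol\{h\in G\mid\norm h\le2,\ h\xi\in B_n\}=O(n^{-a}).\]
Preimages of Teichm\"uller balls with a fixed center and polynomially decaying radii are thin; see \S\ref{sec:log}.

\begin{theorem}\label{thm:always}
For any nested family of spherical targets:
\begin{enumerate}
\item If $\beta<C_\mu^{-2}$, then $\mu(\eah)=1$.
\item If $\beta>1$, then $\mu(\eah)=0$.
\item If the family is thin and $\beta<1$, then $\mu(\eah)=1$.
\end{enumerate}
Thinness cannot be dropped from \textup{(3)}: for every $\mu$ there is a family of cusp neighborhoods with $\beta<1$ and $\mu(\eah)=0$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.4]{DW}, $\mu(\eah)=1$ is proved when $\sum_j(n_j\mu(B_{n_{j+1}}))^{-1}<\infty$ for some increasing sequence $n_j$. Under a further doubling hypothesis, $S_n(B_n)/L_n$ is shown there to stay between two positive constants. That summability condition implies $\sum 1/(nL_n)<\infty$. So it forces $\beta=0$, and it already fails for $L_n=\log n$.
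\end{remark}

\begin{remark}
Theorem \ref{thm:always} does not decide $\mu(\eah)$ for thin targets with $\beta=1$, nor for general targets with $C_\mu^{-2}\le\beta\le1$. In the second range the answer can depend on more than the numbers $\mu(B_n)$. Indeed, for the Masur--Veech measure, balls with the same measures as the cusp neighborhoods above are eventually always hit.
\end{remark}

The estimate behind these results also gives multiple mixing without smoothness.

\begin{theorem}\label{thm:mixing}
For each $k\ge2$ there are $C,c>0$, depending only on $k$ and $\mu$, such that all bounded measurable spherical $f_1,\dots,f_k\colon\D\to\R$ and all $h_1,\dots,h_k\in G$ satisfy
\[\Big|\int\prod_i f_i\circ h_i\,d\mu-\prod_i\int f_i\,d\mu\Big|\le C\Big(\min_{i\ne j}\norm{h_ih_j^{-1}}\Big)^{-c}\prod_i\norm{f_i}_\infty.\]
\end{theorem}

\paragraph{Logarithm laws.}
Let $d_\M$ be the Teichm\"uller metric on $\M$. For $X\in\M$ put $d_n(\xi,X)=\min_{1\le i\le n}d_\M(\pi(g_i\xi),X)$. For the Masur--Veech measure, \cite[Theorem 1.6]{DW} gives $d_n=n^{-1/\dim_\R\M+o(1)}$. We find the exact upper envelope.

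\begin{theorem}\label{thm:log}
Let $\mu$ be the Masur--Veech probability measure on the principal stratum of quadratic differentials. Fix $X\in\M$ and let $V(r)$ be the $\pi_*\mu$--measure of the ball of radius $r$ about $X$. Then for almost every $\xi$,
\[\limsup_{n\to\infty}\frac{n\,V(d_n(\xi,X))}{\log\log n}=1.\]
In particular, $\limsup_n\,(n/\log\log n)^{1/\dim_\R\M}\,d_n(\xi,X)$ is positive and finite.
\end{theorem}

\paragraph{Historical context.}
Kelmer \cite{Ke} introduced the eventually always hitting problem and treated arbitrary spherical targets in hyperbolic manifolds using effective mean ergodic theorems. His method was extended to homogeneous spaces by Kelmer and Yu \cite{KY}, who also proved strong Borel--Cantelli theorems, and to moduli space in \cite{DW}. It uses second moments only, which leads to the condition $\sum_j1/L_{2^j}<\infty$. Apart from the cusp example and Theorem \ref{thm:log}, our proofs apply to any probability preserving action of $G$ with a spectral gap. They therefore also improve that condition for geodesic flows on finite area hyperbolic surfaces.

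For independent trials, the exact criterion for eventually always hitting is due to Klass \cite{Kl}. Kleinbock, Konstantoulas and Richter \cite{KKR} reached the $\log\log n$ scale under a strong independence hypothesis, using series like \eqref{eq:beta}. Holland, Kirsebom, Kunde and Persson \cite{HKKP} obtained exact dichotomies for balls under interval maps. Both papers contain examples in which clustering of visits shifts the threshold, as it does in our cusp example. Ganotaki and Persson \cite{GP} gave sufficient conditions for asymptotics of $S_n(B_n)$ when the targets are balls. None of these results covers arbitrary measurable targets for a geodesic flow.

The case $k=2$ of Theorem \ref{thm:mixing} follows from work of Ratner \cite{Ra} and Avila--Gou\"ezel \cite{AG}. Quantitative mixing of all orders is known for smooth functions on homogeneous spaces \cite{BEG}; see \cite{Wa} for recent work under partial regularity. Our main tool, Proposition \ref{prop:jensen}, is a Jensen inequality for separately concave functions. Proving such inequalities with dyadic martingales is an idea from compensated compactness; see Lee, M\"uller and M\"uller \cite{LMM}.

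\paragraph{Outline.}
In \S\ref{sec:prelim} we collect the representation theory. In \S\ref{sec:arcs} we average functions over dyadic arcs of $K$--orbits, which produces martingales. In \S\ref{sec:quasi} we show that the increments of the martingales attached to distant times nearly decouple, and we prove Theorem \ref{thm:mixing}. The Jensen inequality is proved in \S\ref{sec:jensen} and converted to tail bounds in \S\ref{sec:tails}. Theorems \ref{thm:main}, \ref{thm:always} and \ref{thm:log} are proved in \S\ref{sec:hit}, \S\ref{sec:always} and \S\ref{sec:log}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letters $C,c$ denote positive constants that depend only on $\mu$ (and on $k$ in \S\ref{sec:quasi}) and may change from line to line. We write $A\ll A'$ for $A\le CA'$. Integrals over $\D$ are taken against $\mu$. Put
\[Y_0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad Y_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Y_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad r_\theta=\exp(\theta Y_0).\]

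\subsection{Unitary representation theory of $\SL(2,\R)$}
We refer to \cite{Kn} for background. The group acts on $L^2(\mu)$ by $h\cdot f=f\circ h^{-1}$. Write $L_Y$ for the derivative along a Lie algebra element $Y$, and $\Omega=(L_{Y_0}^2-L_{Y_1}^2-L_{Y_2}^2)/4$ for the Casimir operator. For $M\ge1$, a vector has \emph{weight at most $M$} if it is a sum of vectors with $r_\theta\cdot v=e^{im\theta}v$ and $|m|\le M$. Let $\LL_M$ be the space of real functions of weight at most $M$. Real spherical functions lie in $\LL_1$.

The space $L^2_0$ of mean zero functions is a direct integral $\int\mathcal H_\zeta\,d\zeta$ of nontrivial irreducible representations. By Avila--Gou\"ezel \cite{AG}, together with Eskin--Mirzakhani \cite{EM}, the spectrum of $\Omega$ on $L^2_0$ misses some interval $(0,\lambda_0)$. Ratner's estimate \cite{Ra}, in the quantitative form of \cite{Ma}, then gives $\sigma\in(0,1]$ such that
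\begin{equation}\label{eq:gap}
|\langle h\cdot v,v'\rangle|\ll M^C\norm h^{-\sigma}\norm v\norm{v'}
\end{equation}
for $v,v'$ of weight at most $M$, either in $L^2_0$ or in almost any $\mathcal H_\zeta$. Summing over pairs of times, we get for $f\in\LL_M$ and any finite interval $I$ of integers
\begin{equation}\label{eq:var}
\Big\lVert\sum_{i\in I}\Big(f\circ g_i-\int f\Big)\Big\rVert_2^2\ll M^C|I|\,\norm f_2^2.
\end{equation}

Define the \emph{frequency} $R=R_\zeta$ of $\mathcal H_\zeta$ to be $\sqrt{1+\nu^2}$ if $\mathcal H_\zeta$ is in the principal series with $\Omega=(1+\nu^2)/4$, and to be $1$ otherwise. In all cases $4\Omega\le R^2$.

\begin{lemma}\label{lem:rep}
There is $c_0\in(0,\frac12]$ such that, for almost every $\zeta$, each unit vector $v\in\mathcal H_\zeta$ of weight at most $M$ satisfies
\[\norm{L_Yv}\ll MR\norm Y,\qquad |\langle h\cdot v,v\rangle|\ll M^C(1+R\sinh\tau)^{-c_0}\quad\text{when }\norm h=e^\tau.\]
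\end{lemma}

\begin{proof}
The first bound follows from $\norm{L_{Y_1}v}^2+\norm{L_{Y_2}v}^2=4\langle\Omega v,v\rangle+\norm{L_{Y_0}v}^2\le R^2+M^2$.

For the second, we claim that $|\langle h\cdot v,v\rangle|\ll M^Ce^{C\tau}(R\tau)^{-1/3}$. This is trivial if $R\le2$ or $R\tau\le1$. Otherwise $\mathcal H_\zeta$ is in the principal series and $|\nu|\gg R$. Realize it on homogeneous functions of degree $-1-i\nu$ on $\R^2$. A matrix coefficient of $g_\tau$ between unit weight vectors then has the form
\[\int_0^{2\pi}a(\phi)e^{-i\nu\Psi(\phi)}\,d\phi,\qquad\Psi=\tfrac12\log(\cosh2\tau-\sinh2\tau\cos2\phi),\]
with $|a|+|a'|\ll Me^{C\tau}$. We have $|\Psi'|\ge\tau e^{-2\tau}|\sin2\phi|$ and $|\Psi''|\ll\tau e^{C\tau}$. Remove the $\delta$--neighborhoods of the zeros of $\sin2\phi$ and integrate by parts on the rest. This bounds the integral by $CMe^{C\tau}(\delta+(R\tau\delta^2)^{-1})$. Taking $\delta=(R\tau)^{-1/3}$ and using $h\in Kg_\tau K$ proves the claim.

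For $\tau\le1$, combine the claim with the trivial bound $1$. For $\tau\ge1$, take a geometric mean of the claim and \eqref{eq:gap}, with small weight on the claim.
\end{proof}

Set $\gamma=c_0/8$ and define a H\"older norm along $K$ by
\[\norm f_*=\norm f_2+\sup_{0<|\phi|\le1}|\phi|^{-\gamma}\norm{f\circ r_\phi-f}_2.\]
The Fej\'er mean of order $M$ of a real function $f$ along $K$ lies in $\LL_M$, has the same integral, has no larger sup norm, and is within $CM^{-\gamma}\norm f_*$ of $f$ in $L^2$. Applying \eqref{eq:gap} to Fej\'er means and optimizing $M$ gives
\begin{equation}\label{eq:mix2}
\Big|\int(f\circ h)(f'\circ h')-\int f\int f'\Big|\ll\norm{h'h^{-1}}^{-c}\norm f_*\norm{f'}_*.
\end{equation}

\section{Shrinking targets}

\subsection{Averages over arcs}\label{sec:arcs}
We work on $\D\times[0,2\pi)$ with the product probability measure and expectation $\E$. A function on $\D$ is lifted by the measure preserving map $(\xi,\theta)\mapsto r_\theta\xi$. An \emph{arc of level $b$} is a dyadic subinterval of $[0,2\pi)$ of length $2\pi2^{-b}$. Let $\mathcal F_b$ be generated by $\xi$ and these arcs, with conditional expectation $\E_b$.

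Fix $f\in\LL_M$ with $|f|\le1$, and $h\in G$ with $\norm h\ge e$. The pair $(f,h)$ defines a martingale and its increments,
\[m_b=\E_b[f(hr_\theta\xi)],\qquad d_b=m_b-m_{b-1},\]
and $m_b$ converges in $L^2$ to $f(hr_\theta\xi)$. Note that $|d_b|$ is $\mathcal F_{b-1}$--measurable.

Let $T\ge1$, $N=2^T$ and $b\ge T+2$. Let $J_1,\dots,J_N\subset[0,\pi/2)$ be the first $N$ arcs of level $b$, and let $J_{\bar\alpha}$ be the dyadic sibling of $J_\alpha$. With $k_\theta=hr_\theta h^{-1}$, define functions on $\D$ by
\[u_\alpha=\frac1{|J_\alpha|}\int_{J_\alpha}f\circ k_\theta\,d\theta,\qquad v_\alpha=\frac{u_\alpha-u_{\bar\alpha}}2.\]
If $\theta_0$ is the left endpoint of an arc of level $b-T$, then
\begin{equation}\label{eq:local}
m_b=u_\alpha(hr_{\theta_0}\xi),\qquad d_b=v_\alpha(hr_{\theta_0}\xi)\qquad\text{for }\theta\in\theta_0+J_\alpha.
\end{equation}
Finally, write $f-\int f=\int f_\zeta\,d\zeta$ and, for a large constant $C_0$, put
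\[w_b=C_0M^{C_0}\int\min(z_\zeta,z_\zeta^{-1})^{2\gamma}\norm{f_\zeta}^2\,d\zeta,\qquad z_\zeta=2^{-b}\norm h^2R_\zeta.\]

\begin{lemma}\label{lem:arcs}
If $C_0$ is large enough, depending only on $\mu$, then:
\begin{enumerate}
\item $\sum_bw_b\ll M^C\norm f_2^2$. For fixed $b$, the sum of $w_b$ over $h=g_1,g_2,\dots$ obeys the same bound.
\item $|\langle v_\alpha,v_{\alpha'}\rangle|\le w_b(1+|\alpha-\alpha'|)^{-\gamma}$ and $\norm{v_\alpha}_*\le N\sqrt{w_b}$. In particular $\E d_b^2\le w_b$.
\item For $|\phi|\le1$, the function $u_\alpha\circ r_\phi-u_\alpha$ is the sum of a function bounded by $M|\phi|$ and a function of $L^2$ norm at most $N|\phi|^\gamma\sqrt{w_b}$.
\item $\norm{u_\alpha-\int f}_2\ll M^C(2^{-b}\norm h^2)^{-c}\norm f_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by summing geometric series. The $L^2$ estimates in the other parts may be proved for a unit vector $f$ in a single $\mathcal H_\zeta$ and then integrated over $\zeta$. Write $z=z_\zeta$ and $R=R_\zeta$.

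A matrix computation shows that $\norm{k_\theta}=e^\tau$ with $\sinh\tau=\sinh(2\log\norm h)\,|\sin\theta|$. This is comparable to $\norm h^2|\theta|$ for $|\theta|\le\pi/2$. Averaging Lemma \ref{lem:rep} over $J_\alpha\times J_{\alpha'}$ gives
\begin{equation}\label{eq:uu}
|\langle u_\alpha,u_{\alpha'}\rangle|\ll M^C(1+zn)^{-c_0},\qquad n=1+|\alpha-\alpha'|.
\end{equation}
This proves (4), and the same bound holds for $\langle v_\alpha,v_{\alpha'}\rangle$. The generator of $k_\theta$ has norm at most $\norm h^2$, so Lemma \ref{lem:rep} also gives $\norm{v_\alpha}\ll Mz$. Hence
\[|\langle v_\alpha,v_{\alpha'}\rangle|\ll M^C\min\big(z^2,(zn)^{-c_0}\big)\le M^C\min(z,z^{-1})^{c_0/2}n^{-c_0/2},\]
which is the first claim of (2).

Let $u'_\alpha$ and $v'_\alpha$ be formed from $f\circ r_\phi-f$ in place of $f$. Then
\[u_\alpha\circ r_\phi-u_\alpha=u'_\alpha+\Xi_\alpha,\qquad\Xi_\alpha=\frac1{|J_\alpha|}\int_{J_\alpha}\big(f\circ(k_\theta r_\phi)-f\circ(r_\phi k_\theta)\big)\,d\theta.\]
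Applying \eqref{eq:uu} to $f$ and to $f\circ r_\phi$ gives $\norm{\Xi_\alpha}\ll M^C(1+z)^{-c_0/2}$. For a second bound, put $Y=\Ad(k_\theta)Y_0$. Since $\norm{k_\theta^{\pm1}-I}\ll Nz/R$, we have $R\norm{Y-Y_0}\ll N^2z(1+z)$. Differentiating $f\circ(e^{sY_0}e^{(\phi-s)Y})$ in $s$ and using Lemma \ref{lem:rep}, we find
\[\norm{f\circ(k_\theta r_\phi)-f\circ(r_\phi k_\theta)}=\norm{f\circ e^{\phi Y}-f\circ e^{\phi Y_0}}\ll M|\phi|N^2z(1+z).\]
The geometric mean of the two bounds, with weights $1-\gamma$ and $\gamma$, is
\[\norm{\Xi_\alpha}\ll M^CN^{2\gamma}|\phi|^\gamma\min(z,z^{-1})^\gamma,\]
because $(1-\gamma)c_0/2\ge3\gamma$.

For the original function $f$, Bernstein's inequality gives $|u'_\alpha|\le M|\phi|$, and (3) follows. Finally $v_\alpha\circ r_\phi-v_\alpha=v'_\alpha+(\Xi_\alpha-\Xi_{\bar\alpha})/2$ and $\norm{(f\circ r_\phi-f)_\zeta}\le M|\phi|\norm{f_\zeta}$. Applying the first claim of (2) to $v_\alpha'$ and enlarging $C_0$ gives the second claim.
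\end{proof}

\subsection{Quasi-independence}\label{sec:quasi}
Let $\mathrm{Mix}(k)$ be the statement that, for real functions $f_i$ and elements $h_i$ with $\norm{h_ih_j^{-1}}\ge D$ for $i\ne j$,
\[\Big|\int\prod_{i=1}^kf_i\circ h_i-\prod_{i=1}^k\int f_i\Big|\ll D^{-c}\prod_{i=1}^k(\norm{f_i}_\infty+\norm{f_i}_*).\]
By \eqref{eq:mix2}, $\mathrm{Mix}(2)$ holds. The next lemma says that a product of two increments has small average over a much longer arc. The bound is proportional to the weights, so it can be summed over all scales.

\begin{lemma}\label{lem:key}
Let $k\ge2$ and assume $\mathrm{Mix}(k)$. Let $(f_l,h_l)$, $1\le l\le k$, be pairs as in \S\ref{sec:arcs}, with $\norm{h_ih_j^{-1}}\ge D\ge1$ for $i\ne j$. Let $b\ge T+2$ and $\Pi=\prod_{l\ge3}m^l_{b_l}$, where each $b_l\in\{b-1,b\}$. Then
\[\big|\E_{b-T}[d^1_bd^2_b\,\Pi]\big|\le\sqrt{w^1_bw^2_b}\,(Z+Z')\]
for nonnegative functions with $\norm Z_2\ll N^{-c}$ and $\norm{Z'}_1\ll(MN)^CD^{-c}$.
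\end{lemma}

\begin{proof}
We may assume the weights are nonzero. Work on one arc of level $b-T$ and rename $r_{\theta_0}\xi$ as $\xi$. By \eqref{eq:local} we must bound
\[F=\frac1N\sum_\alpha(x^1_\alpha\circ h_1)(x^2_\alpha\circ h_2)\prod_{l\ge3}\tilde u^l_\alpha\circ h_l,\qquad x^i_\alpha=\frac{v^i_\alpha}{\sqrt{w^i_b}},\]
where $\tilde u^l_\alpha$ is $u^l_\alpha$ or $(u^l_\alpha+u^l_{\bar\alpha})/2$. By Lemma \ref{lem:arcs}, $|\tilde u^l_\alpha|\le1$ and $\norm{\tilde u^l_\alpha}_*\ll M^CN$.

Give $\R^N$ the norm $|x|^2=\frac1N\sum x_\alpha^2$, so that $\int|x^i|^2\le1$. For $\Lambda\ge1$, let $\bar x^i$ be the radial projection of $x^i$ to the ball of radius $\Lambda$. Let $\bar F$ be formed from $\bar x^1,\bar x^2$. The functions $|x^i|$ and $|x^i-\bar x^i|=(|x^i|-\Lambda)_+$ have $*$--norm $O(N)$, and the latter has integral at most $1/\Lambda$. By Cauchy--Schwarz in $\alpha$ and \eqref{eq:mix2},
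\[\norm{F-\bar F}_1\ll\Lambda^{-1}+N^2D^{-c}.\]

Radial projection is $1$--Lipschitz, so each $\bar x^i_\alpha$ has sup norm and $*$--norm at most $(2N\Lambda)^C$. Expand $\bar F^2$ and apply $\mathrm{Mix}(k)$ to each term. If $\bar\Gamma^i$ is the Gram matrix of the $\bar x^i_\alpha$, this gives
\[\norm{\bar F}_2^2\le\frac1{N^2}\sum_{\alpha,\alpha'}|\bar\Gamma^1_{\alpha\alpha'}|\,|\bar\Gamma^2_{\alpha\alpha'}|+C(MN\Lambda)^CD^{-c}.\]
Let $\Gamma^i$ be the Gram matrix of the $x^i_\alpha$. Pointwise, $\bar x^i$ is $x^i$ times a scalar in $[0,1]$, so $0\le\bar\Gamma^i\le\Gamma^i$ as quadratic forms. Therefore $\operatorname{tr}(\bar\Gamma^i)^2\le\operatorname{tr}(\Gamma^i)^2\ll N^{2-2\gamma}$, by Lemma \ref{lem:arcs}(2). Taking $\Lambda$ to be a small power of $D$, we get $\norm{\bar F}_2\ll N^{-\gamma}+(MN)^CD^{-c}$. Split $|\bar F|$ into two constant multiples of itself, one for each term of this bound. The first is $Z$. The second, plus $|F-\bar F|$, is $Z'$.
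\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
We show that $\mathrm{Mix}(k)$ implies $\mathrm{Mix}(k+1)$. By Fej\'er approximation it suffices to treat $f_0,\dots,f_k\in\LL_M$ bounded by $1$, with error $CM^CD^{-c}$. We may assume that $D\ge e$ and, by invariance, that $h_0=I$.

Let $T\ge2$. Put $m^0=\E_T[f_0(r_\theta\xi)]$ and $\Pi_b=\prod_{i=1}^km^i_b$. By Bernstein's inequality, the integral in question is $\E[m^0\Pi_\infty]+O(M/N)$. By Lemma \ref{lem:arcs}(4),
\[\E[m^0\Pi_{2T}]=\prod_{i=0}^k\int f_i+O\big(M^C(N/D)^c\big).\]
For $b>2T$, telescoping twice gives
\[\Pi_b-\Pi_{b-1}=\sum_id^i_b\prod_{l\ne i}m^l_{b-1}+\sum_{i<j}d^i_bd^j_b\prod_{l<j,\ l\ne i}m^l_{b-1}\prod_{l>j}m^l_b.\]
Since $m^0$ is $\mathcal F_{b-T}$--measurable, it is orthogonal to the first sum, and Lemma \ref{lem:key} applies to the second. Summing over $b$ with Lemma \ref{lem:arcs}(1) yields
\[|\E[m^0(\Pi_\infty-\Pi_{2T})]|\ll M^C(N^{-c}+N^CD^{-c}).\]
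Now take $N$ comparable to a small power of $D$. This proves $\mathrm{Mix}(k)$ for all $k$. For spherical $f$ we have $\norm f_*\le\norm f_\infty$, so the theorem follows.
\end{proof}

\subsection{A Jensen inequality}\label{sec:jensen}
Independent random variables satisfy Jensen's inequality for every function that is concave in each variable separately. We show that this nearly holds for sums of rare events over disjoint time intervals. The error does not depend on the positions or lengths of the intervals. That uniformity is what frees Theorem \ref{thm:main} from any regularity condition on the sequence $\mu(B_n)$.

\begin{proposition}\label{prop:jensen}
Let $Q\ge2$ and $0<\epsilon\le1$. Let $I_1,\dots,I_P$ be disjoint finite intervals of positive integers, with $P\le Q$. Let $f_p\in\LL_Q$ satisfy $|f_p|\le1$ and $\norm{f_p}_1\le\min(\epsilon,Q/|I_p|)$. Put $F_p=\sum_{i\in I_p}f_p\circ g_i$ and $F=(F_1,\dots,F_P)$. If $\Phi\colon\R^P\to\R$ is concave and $Q$--Lipschitz in each variable separately, then
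\[\int\Phi(F)\le\Phi\Big(\int F\Big)+CQ^C\epsilon^c.\]
\end{proposition}

\begin{proof}
Write $A\lesssim A'$ for $A\le CQ^CA'$. For $i\in I_p$, let $m^i_b,d^i_b,w^i_b$ belong to the pair $(f_p,g_i)$. Vectors indexed by $i$, or by pairs $(i,j)$, carry the Euclidean norm $|\cdot|$. Put $W_b=\sum_iw^i_b$. As $\norm{f_p}_2^2\le\norm{f_p}_1$, Lemma \ref{lem:arcs}(1) gives
\begin{equation}\label{eq:weights}
\sum_bw^i_b\lesssim\norm{f_p}_1\le\epsilon,\qquad\sum_bW_b\lesssim1,\qquad W_b\lesssim\epsilon.
\end{equation}
We use parameters $\kappa\in(0,\frac12]$ and $N=2^T\ge2$, and set $b_0=T+2$. Summing Lemma \ref{lem:arcs}(4) over $i$ gives
\begin{equation}\label{eq:start}
\Big\lVert\E_{b_0}F_p-\int F_p\Big\rVert_2\lesssim N^C\sqrt\epsilon.
\end{equation}

\smallskip\noindent\emph{Step 1: discarding the increments made near zero.}
Let $\psi(x)=\kappa\sqrt{\kappa^2+x^2}-\kappa^2$. Then $0\le\psi\le\kappa|x|$, $0<\psi''\le\psi''(0)=1$ and $|\psi'''|\le1/\kappa$. Define
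\[q^i_b=\tfrac12\big[\psi'(m^i_{b-1}+d^i_b)-\psi'(m^i_{b-1}-d^i_b)\big]=\lambda^i_bd^i_b,\qquad\lambda^i_b=\tfrac12\int_{-1}^1\psi''(m^i_{b-1}+sd^i_b)\,ds.\]
The coefficient $\lambda^i_b\in[0,1]$ is even in $d^i_b$, hence $\mathcal F_{b-1}$--measurable. So the $q^i_b$ are martingale differences.

The function $s\mapsto\psi'(m+s)-\psi'(m-s)$ is nonnegative and $2$--Lipschitz for $s\ge0$. If its value at $s=|d|$ is $2|q|$, then its integral over $[0,|d|]$ is at least $q^2$. That integral is $\psi(m+d)+\psi(m-d)-2\psi(m)$. Hence $\E(q^i_b)^2\le2\E[\psi(m^i_b)-\psi(m^i_{b-1})]$, and
\begin{equation}\label{eq:quiet}
\sum_b\E(q^i_b)^2\le2\kappa\norm{f_p}_1.
\end{equation}

Now use \eqref{eq:local} with $T=1$. On the two halves of an arc of level $b-1$ we have $q^i_b=\pm y(g_ir_{\theta_0}\xi)$, where
\[y=\tfrac12\big(\psi'(u_1)-\psi'(u_2)\big)=\lambda(u_1,u_2)\,v_1\]
and $\lambda$ takes values in $[0,1]$ and is $\kappa^{-1}$--Lipschitz in each argument. Since $u_2$ is a translate of $u_1$, we have $\int y=0$. Also
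\[|y\circ r_\phi-y|\le|v_1\circ r_\phi-v_1|+\kappa^{-1}|v_1|\sum_{\alpha=1,2}|u_\alpha\circ r_\phi-u_\alpha|.\]
Use Lemma \ref{lem:arcs}(3), pairing the bounded part with $\norm{v_1}_2\le\sqrt{w^i_b}$ and the other part with $|v_1|\le1$. With Lemma \ref{lem:arcs}(2) this gives $\norm y_*\lesssim\kappa^{-1}\sqrt{w^i_b}$. So \eqref{eq:mix2} yields
\[|\E q^i_bq^j_b|\lesssim\kappa^{-2}e^{-c|i-j|}\sqrt{w^i_bw^j_b}.\]
Together with \eqref{eq:weights} and \eqref{eq:quiet}, we obtain
\begin{equation}\label{eq:quietsum}
\Big\lVert\sum_{b>b_0}\sum_{i\in I_p}q^i_b\Big\rVert_2^2\lesssim\norm{f_p}_1\sum_{i,j\in I_p}\min(\kappa,\kappa^{-2}e^{-c|i-j|})\lesssim\kappa^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: few indices remain active.}
Put $\chi^i_b=1-\lambda^i_b$. Then
\[(\chi^i_b)^2\le\chi^i_b\le\kappa^{-1}(|m^i_{b-1}|+|d^i_b|)\le2\kappa^{-1}\E_{b-1}|f_p\circ g_i|.\]
Since $\sum_p|I_p|\norm{f_p}_1\le Q^2$, Doob's maximal inequality shows that $\sup_b|\chi_b|\le1/\kappa$ outside an event of probability at most $2\kappa Q^2$. Let $a_b$ be the radial projection of the vector $\chi_b$ to the ball of radius $1/\kappa$. Define a martingale $U_b\in\R^P$ by $U_b=\int F$ for $b\le b_0$ and
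\[U^p_b-U^p_{b-1}=\Delta^p_b:=\sum_{i\in I_p}a^i_bd^i_b\qquad(b>b_0).\]

Let $\tilde U$ be defined in the same way with $\chi_b$ in place of $a_b$. By \eqref{eq:start} and \eqref{eq:quietsum}, $\norm{F_p-\tilde U^p_\infty}_2\lesssim\kappa^{1/4}+N^C\sqrt\epsilon$. By \eqref{eq:var} and \eqref{eq:quietsum}, $\norm{\tilde U^p_\infty-\tilde U^p_{b_0}}_2\lesssim1$. The difference $\tilde U^p-U^p$ is a martingale transform of $\tilde U^p$ with coefficients in $[0,1]$. Its limit therefore has $L^2$ norm $\lesssim1$, and it vanishes outside an event of probability $\lesssim\kappa$. Thus
\begin{equation}\label{eq:FU}
\norm{F_p-U^p_\infty}_1\lesssim\kappa^{1/4}+N^C\sqrt\epsilon.
\end{equation}

\smallskip\noindent\emph{Step 3: the cross terms.}
Mollify $\Phi$ at scale $\kappa$. This preserves the hypotheses, changes $\Phi$ by $\lesssim\kappa$, and makes its second and third derivatives $\lesssim\kappa^{-2}$. Let $\Delta_b^{<p}=(\Delta^1_b,\dots,\Delta^{p-1}_b,0,\dots,0)$. Changing one variable at a time and using concavity,
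\[\Phi(U_b)-\Phi(U_{b-1})\le\sum_p\Delta^p_b\,\partial_p\Phi(U_{b-1}+\Delta_b^{<p}).\]
The terms $\Delta^p_b\,\partial_p\Phi(U_{b-1})$ have mean zero. So for $b>b_0$,
\[\E\Phi(U_b)-\E\Phi(U_{b-1})\le\E\sum_{(i,j)}H^{ij}_bd^i_bd^j_b,\qquad H^{ij}_b=a^i_ba^j_b\int_0^1\partial_p\partial_{p'}\Phi(U_{b-1}+s\Delta^{<p}_b)\,ds,\]
where the sum runs over $i\in I_p$ and $j\in I_{p'}$ with $p'<p$.

Compare $H_b$ with the $\mathcal F_{b-T}$--measurable array $\bar H^{ij}_b=a^i_{b-T}a^j_{b-T}\,\partial_p\partial_{p'}\Phi(U_{b-T})$. Both arrays have entries $\lesssim\kappa^{-2}$, and $|\bar H_b|\lesssim\kappa^{-4}$. Moreover,
\[|a_b-a_{b-T}|\le|\chi_b-\chi_{b-T}|\le2\kappa^{-1}\sum_{b'=b-T}^b|d_{b'}|,\qquad|\Delta^p_{b'}|\le\kappa^{-1}|d_{b'}|.\]
Hence $|H_b-\bar H_b|\lesssim\kappa^{-5}\sum_{b'=b-T}^b|d_{b'}|$. Since $\E|d_{b'}|^2\le W_{b'}\lesssim\epsilon$, this has $L^2$ norm $\lesssim\kappa^{-5}T\sqrt\epsilon$.

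Apply Lemma \ref{lem:key} with $k=2$ and $D=e^{|i-j|}$ in two ways. For $\bar H_b$, use it to bound $\E_{b-T}[d^i_bd^j_b]$. For $H_b-\bar H_b$, use it with $1$ in place of $T$, noting that $d^i_bd^j_b=\E_{b-1}[d^i_bd^j_b]$. Treat the $Z$ terms by Cauchy--Schwarz, jointly in $(i,j)$ and the probability space. Treat the $Z'$ terms by the bound on the entries. The result is
\[\Big|\E\sum_{(i,j)}H^{ij}_bd^i_bd^j_b\Big|\lesssim\kappa^{-5}\big(N^{-c}+T\sqrt\epsilon\big)W_b+\kappa^{-2}N^C\sum_{(i,j)}e^{-c|i-j|}\sqrt{w^i_bw^j_b}.\]
The indices $i$ and $j$ lie in disjoint intervals, so $\sum_{(i,j)}e^{-c|i-j|}\ll P^2$. Sum over $b$ using \eqref{eq:weights}, and add \eqref{eq:FU}:
\[\int\Phi(F)-\Phi\Big(\int F\Big)\lesssim\kappa^{1/4}+\kappa^{-5}\big(N^{-c}+N^C\sqrt\epsilon\big).\]
To finish, take $N$ comparable to a small power of $1/\epsilon$, and $\kappa$ comparable to a small power of $1/N$.
\end{proof}

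\subsection{Effective ergodic theorem}\label{sec:tails}
To bound tails we must control clusters of visits. A product $\one_B\cdot(\one_B\circ g_j)$ has no regularity along $K$, so we dominate clusters by a function that does.

Fix a spherical set $B$ of measure $\epsilon>0$. Normalize Haar measure by $\int_G\norm h^{-3}dh=1$, and define the \emph{local density}
\[\rho(\xi)=\int_G\one_B(h\xi)\norm h^{-3}\,dh.\]
It is spherical and satisfies $0\le\rho\le1$, $\int\rho=\epsilon$ and
\begin{equation}\label{eq:harnack}
\norm h^{-3}\rho(\xi)\le\rho(h\xi)\le\norm h^3\rho(\xi).
\end{equation}
Covering $G$ by translates of $\{\norm h\le2\}$ shows that the members $B_n$ of a thin family have $\sup\rho=O(n^{-a})$. For an interval $I$ of integers, write $S_I=\sum_{i\in I}\one_B\circ g_i$.

\begin{lemma}\label{lem:cluster}
Let $P\ge2$, $\ell=\lceil\sigma^{-1}\log P\rceil$ and $\eta=(Pe^\ell)^{-6}$, and suppose $\epsilon\le\eta e^{-\ell}$. There is $\Theta\in\LL_Q$, where $Q\le P^C$, with $0\le\Theta\le Q$ and $\int\Theta\ll\epsilon$, such that the following holds. Each finite interval $I$ has an exceptional set $E_I$, with $\mu(E_I)\ll(|I|\epsilon)^2+|I|\epsilon/P$, outside of which
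\[\sum_{i\in I}\Theta\circ g_i\ge\tfrac12e^{\sigma(S_I-1)/4}\qquad\text{whenever }S_I\ge1.\]
If $\sup\rho<\eta$, then $S_I\le1$ outside $E_I$.
\end{lemma}

\begin{proof}
For spherical $f$, let $A_jf(\xi)=\int_Kf(g_jk\xi)\,dk$, and let $Af(\xi)$ be the mean of $f(h\xi)$ over $\norm h\le2$. These operators are self-adjoint. They commute because convolution of bi-$K$-invariant measures on $G$ is commutative.

Let $B^-=B\cap\{\rho<\eta\}$. Define $E_I$ to be the set of $\xi$ for which there are distinct $i,i'\in I$ with $g_i\xi,g_{i'}\xi\in B$ and either $|i-i'|>\ell$ or $g_i\xi\in B^-$. The last claim of the lemma is then clear. By \eqref{eq:gap}, pairs with $|i-i'|>\ell$ contribute $O((|I|\epsilon)^2+|I|\epsilon/P)$ to $\mu(E_I)$.

For $j\ne0$, the operator $A_j^2$ averages over the bi-$K$-invariant measure determined by $g_jr_\theta g_j$ with $\theta$ uniform. The squared Hilbert--Schmidt norm of this matrix is $2+(2\cosh4j-2)\cos^2\theta$. Haar measure is uniform in the squared Hilbert--Schmidt norm. So the measure has an arcsine density with respect to Haar measure, which is bounded in $L^{3/2}$ uniformly in $j$ and supported in $\norm h\le e^{2|j|}$. H\"older's inequality gives $A_j^2\one_B\ll(e^{6|j|}\rho)^{1/3}$. Therefore
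\[\mu(B^-\cap g_{-j}B)=\langle A_j\one_{B^-},\one_B\rangle\le\sqrt\epsilon\,\langle\one_{B^-},A_j^2\one_B\rangle^{1/2}\ll e^{|j|}\eta^{1/6}\epsilon.\]
The sum over $1\le|j|\le\ell$ is $O(\epsilon/P)$. This proves the bound on $\mu(E_I)$.

Now put
\[u=\frac{\one_B}{\sqrt{\rho+\eta}},\qquad v=\frac{\rho}{\sqrt{\rho+\eta}},\qquad\Theta_0=\sum_{|j|\le\ell}e^{\sigma|j|/2}\,u\cdot(v\circ g_j).\]
By \eqref{eq:harnack}, $v\ll Av$ and $Au\ll v$. Also $\norm v_2^2\le\epsilon$ and $\norm v_1\le\epsilon/\sqrt\eta$. So by \eqref{eq:gap},
\[\int u\cdot(v\circ g_j)=\langle u,A_jv\rangle\ll\langle Au,A_jv\rangle\ll\langle v,A_jv\rangle\ll e^{-\sigma|j|}\epsilon+\epsilon^2/\eta.\]
Hence $\int\Theta_0\ll\epsilon$. The function $\Theta_0$ is supported in $B$ and bounded by $P^C$. By \eqref{eq:harnack} it is also $P^C$--Lipschitz along $K$--orbits. Its Fej\'er mean of a suitable order at most $P^C$ therefore differs from it by at most $\one_B$. Let $\Theta$ be this mean plus $\one_B$, so that $\Theta\ge\max(\Theta_0,\one_B)$.

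The required inequality is clear when $S_I=1$. Suppose $\xi\notin E_I$ and $S_I(\xi)\ge2$. Then all visits occur where $\rho\ge\eta$. Choose the visit time $i$ at which $\rho(g_i\xi)$ is least. There is another visit time $i+j$ with $(S_I-1)/2\le|j|\le\ell$. Since $v$ is an increasing function of $\rho$, we have $u(g_i\xi)v(g_{i+j}\xi)\ge u(g_i\xi)v(g_i\xi)\ge\frac12$. Thus $\Theta(g_i\xi)\ge\frac12e^{\sigma|j|/2}$.
\end{proof}

\begin{proposition}\label{prop:tails}
Let $B$ be spherical of positive measure, $n\ge1$, $L=n\mu(B)$ and $0<\delta\le1$. Then
\[\mu\big(|S_n(B)-L|\ge\delta L\big)\le2e^{-c\delta^2L}+C\delta^{-2}n^{-c}.\]
If moreover $\sup\rho\le C'n^{-a}$, then $\mu(S_n(B)=0)\le e^{-L}+C''n^{-a'}$, where $C'',a'>0$ depend only on $\mu$, $C'$ and $a$.
\end{proposition}

\begin{proof}
Let $P=\lfloor n^{a_0}\rfloor$ for a small constant $a_0>0$. We may assume $n$ is large. If $L>P^{1/10}$, both claims follow from \eqref{eq:var} and Chebyshev's inequality. So assume $L\le P^{1/10}$. Then $\epsilon\le n^{-1/2}$, and Lemma \ref{lem:cluster} applies. For $a_0$ small, the error in Proposition \ref{prop:jensen} with $Q\le P^C$ is $O(n^{-c})$.

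Cut $\{1,\dots,n\}$ into intervals $I_1,\dots,I_P$ of length at most $2n/P$. Abbreviate $S_{I_p}$ and $E_{I_p}$ to $S^p$ and $E^p$. We have $\mu(E^p)\ll P^{-9/5}$ and, by \eqref{eq:var}, $\norm{S^p}_2^2\ll P^{-9/10}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:bad}
\sum_p\int_{E^p}(1+S^p)\ll P^{-1/3}.
\end{equation}

For $|t|\le\sigma/8$, let $f=t\one_B+C_1t^2\Theta$ and $F_p=\sum_{i\in I_p}f\circ g_i$. If $C_1$ is large, Lemma \ref{lem:cluster} shows that outside $E^p$,
\[1+F_p\ge1+tS^p+\tfrac12(tS^p)^2e^{|t|S^p}\ge\max\big(e^{tS^p},\tfrac12\big).\]
Everywhere $F_p\ge-S^p$. For $y\in\R$ define
\[\Phi(x)=\min\Big(1,\ e^{-y}\prod_p\max(1+x_p,\tfrac12)\Big)-2\sum_p(-\tfrac12-x_p)_+.\]
As a function of one variable $x_p$, it is piecewise linear with successive slopes $2$, a number in $[0,2]$, and $0$. So it is separately concave and $2$--Lipschitz. The first term of $\Phi(F)$ is nonnegative, and equals $1$ on $\{tS_n(B)\ge y\}\setminus\bigcup E^p$. The second has integral $O(P^{-1/3})$ by \eqref{eq:bad}.

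Apply Proposition \ref{prop:jensen}, after dividing $f$ by $P^C$ and rescaling $\Phi$ to match. Since $\int F_p\ge-\frac12$, we get
\[\mu(tS_n(B)\ge y)\le e^{-y}\prod_p\Big(1+\int F_p\Big)+Cn^{-c}\le e^{-y+tL+C_2t^2L}+Cn^{-c},\]
where we may assume $C_2\ge4/\sigma$. The first claim follows on taking $t=\pm\delta/(2C_2)$ and $y=tL+|t|\delta L$.

For the second claim, decrease $a_0$ so that $\sup\rho<\eta$ for large $n$. Then $S^p\le1$ outside $E^p$. Apply Proposition \ref{prop:jensen} to $f_p=\one_B$ and
\[\Phi(x)=\prod_p\min\big(1,(1-x_p)_+\big)-\sum_p(x_p-1)_+.\]
Its successive slopes in each variable are $0$, a number in $[-1,0]$, and $-1$. With \eqref{eq:bad}, this gives $\mu(S_n(B)=0)\le\prod_p(1-|I_p|\epsilon)+C''n^{-a'}\le e^{-L}+C''n^{-a'}$.
\end{proof}

\subsection{Hitting the targets}\label{sec:hit}
Let $L_n>0$ be any sequence with $L_n/n$ nonincreasing, and define $\beta$ by \eqref{eq:beta}. For $\lambda>1$ put $n_j=\lceil\lambda^j\rceil$. For $n_j\le n\le n_{j+1}$ we have
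\[\frac{n_j}{n_{j+1}}L_{n_{j+1}}\le L_n\le\frac{n_{j+1}}{n_j}L_{n_j}.\]
Since $n_{j+1}/n_j\to\lambda$, it follows that
\begin{equation}\label{eq:sample}
\sum_je^{-sL_{n_j}}\quad\text{converges for }s>\lambda\beta\text{ and diverges for }0<s<\beta/\lambda.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $0<\delta\le\frac12$ and $\lambda=1+\delta$, and suppose $\beta<c_1\delta^2$ for a small constant $c_1$. Partition $\N$ into the intervals
\[I_{j,k}=\{n\mid\lambda^j\le n<\lambda^{j+1},\ \lambda^{-k-1}<\mu(B_n)\le\lambda^{-k}\},\qquad j,k\ge0.\]
If $I_{j,k}$ is nonempty with endpoints $n'\le n''$, then each $n\in I_{j,k}$ has
\[S_{n'}(B_{n''})\le S_n(B_n)\le S_{n''}(B_{n'}).\]
All three means lie in $[\lambda^{j-k-1},\lambda^{j-k+1}]$. If the two outer counts are within a factor $1\pm\delta$ of their means, then $|S_n(B_n)/L_n-1|\le5\delta$ throughout $I_{j,k}$. By Proposition \ref{prop:tails}, this fails on a set of measure at most
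\[4\exp(-c\delta^2\lambda^{j-k-1})+C\delta^{-2}\lambda^{-cj}.\]

If $I_{j,k}$ is nonempty, then $\lambda^{j-k-1}\ge L_{n_{j+1}}/5$. This tends to infinity by \eqref{eq:sample}, so $k\le j$ once $j$ is large. Summing over $k$ gives $O_\delta\big(\exp(-c\delta^2L_{n_{j+1}}/5)+j\lambda^{-cj}\big)$. For $c_1$ small, this is summable in $j$ by \eqref{eq:sample}. The Borel--Cantelli lemma now gives $\limsup|S_n(B_n)/L_n-1|\le5\delta$ almost everywhere. Let $\delta$ decrease to $\sqrt{\beta/c_1}$, and take $C_\mu=5/\sqrt{c_1}$.
\end{proof}

The converse does not need the sets to be nested. We use the convention $0^0=1$.

\begin{proposition}\label{prop:converse}
Let $L_n$ and $\beta$ be as at the start of this subsection, and let $B'_n$ be spherical sets with $n\mu(B'_n)\le L_n$. Suppose $0<s\le1$, $s<\beta$ and $0<\delta<1$. Then almost every $\xi$ satisfies
\[(1-s)^{S_n(B'_n)(\xi)}>(1-\delta)e^{-sL_n}\qquad\text{for infinitely many }n.\]
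\end{proposition}

\begin{proof}
Choose $s<s_1<s_2<s_3<\beta$ and $1<\lambda<\beta/s_3$. By \eqref{eq:sample}, $\sum_je^{-s_3L_{n_j}}=\infty$. So there are arbitrarily large $L$ for which at least $e^{s_2L}$ indices $j$ have $L_{n_j}\le L$. Fix such an $L$; implied constants in this proof are independent of it.

Put $m=\lceil e^{s_1L}\rceil$. Among these indices choose $j_1<\dots<j_m$ with $j_1\ge L^2$ and $j_{k+1}-j_k\ge L^2$. Write $t_k=n_{j_k}$ and $t_0=0$. Then $\mu(B'_{t_k})\le L\lambda^{-L^2}$. The set of $\xi$ that visit some $B'_{t_k}$ at a time in $[1,t_{k-1}]$ has measure at most
\[\sum_kt_{k-1}L/t_k\le2mL\lambda^{-L^2},\]
which tends to $0$ as $L\to\infty$.

Cut each $(t_{k-1},t_k]$ into $m$ intervals $I_{k,p}$ of length at most $2t_k/m$. Let $F_{k,p}$ count the visits to $B'_{t_k}$ during $I_{k,p}$. Let $\psi$ be the piecewise linear function on $[0,\infty)$ that equals $(1-s)^x$ at the integers. It is convex and $1$--Lipschitz, takes values in $[0,1]$, and equals $1-sx$ on $[0,1]$. Define
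\[\Psi_k(x)=e^{sL_{t_k}}\prod_p\psi(x_{k,p}),\qquad\Phi(x)=\prod_k\Big(1-\frac Lm\Psi_k(x)\Big).\]
For large $L$ we have $Le^{sL}\le m$. So on the nonnegative orthant, $\Phi$ is nonnegative, and it is concave and $1$--Lipschitz in each variable. The formula $\Phi(x_+)-\sum(x_{k,p})_-$ extends it to $\R^{m^2}$, keeping the last two properties.

We have $\int F_{k,p}\le2L/m$ and $\sum_p\int F_{k,p}\le L_{t_k}$. Hence $\Psi_k(\int F)\ge1-O(L^2/m)$, and so $\Phi(\int F)=O(e^{-L})$. Proposition \ref{prop:jensen}, with $Q=m^2$ and $\epsilon=L\lambda^{-L^2}$, gives
\[\int\Phi(F)\le O(e^{-L})+Cm^C(L\lambda^{-L^2})^c=O(e^{-L}).\]
On the set where $\Psi_k(F)\le1-\delta$ for all $k$, we have $\Phi(F)\ge(1-(1-\delta)L/m)^m\ge\frac12e^{-(1-\delta)L}$. That set therefore has measure $O(e^{-\delta L})$.

Outside the two small sets just found, the asserted inequality holds for some $n=t_k\ge\lambda^{L^2}$. Letting $L\to\infty$ completes the proof.
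\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $t=|\log(1-s)|$ and $0<\delta'<t$. By Proposition \ref{prop:converse}, almost everywhere $tS_n(B_n)<sL_n+\delta'$ for infinitely many $n$. The count $S_n(B_n)$ is either $0$ or at least $1$, so $(t-\delta')S_n(B_n)\le sL_n$ for these $n$. Now let $\delta'\to0$.
\end{proof}

\subsection{Always hitting the targets}\label{sec:always}

\begin{proof}[Proof of Theorem \ref{thm:always}]
Part (1) follows from Theorem \ref{thm:main}(1). Part (2) is the case $s=1$ of Proposition \ref{prop:converse}.

For (3), choose $\lambda>1$ with $\lambda^2\beta<1$. If $S_{n_j}(B_{n_{j+1}})\ge1$, then $S_n(B_n)\ge1$ for all $n\in[n_j,n_{j+1}]$. By Proposition \ref{prop:tails}, this fails on a set of measure at most
\[\exp\big(-L_{n_{j+1}}n_j/n_{j+1}\big)+O(n_j^{-a'}).\]
These bounds are summable by \eqref{eq:sample}, so the Borel--Cantelli lemma applies.

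For the example, let $\sys(\xi)$ be the length of the shortest saddle connection of $\xi$, and let $B(t)=\{\sys<t\}$. Along a geodesic, each of the countably many saddle connections has a given length at most twice. By Fubini's theorem the level sets of $\sys$ are null, so $\mu(B(t))$ is continuous in $t$. For any nonzero $x\in\R^2$, a fixed proportion $c_2\in(0,1)$ of the rotations $k$ satisfy $|g_2kx|\le|x|/e$. By invariance, $\mu(B(t/e))\ge c_2\,\mu(B(t))$.

Fix $a>1$ with $a(1-c_2)<1$. Choose nested targets $B_n=B(t_n)$ with $L_n=a\log\log n$ for large $n$. Their critical exponent is $1/a<1$. The spherical shells $B'_n=B(t_n)\setminus B(t_n/e)$ satisfy $n\mu(B'_n)\le a(1-c_2)\log\log n$ for large $n$, and the sequence on the right has critical exponent greater than $1$. By Proposition \ref{prop:converse} with $s=1$, almost every $\xi$ has $S_n(B'_n)=0$ for infinitely many $n$.

Almost every $\xi$ also lies outside $B_n$ for large $n$. Since $\sys(g_1\xi')\ge\sys(\xi')/e$ for every $\xi'$, an orbit starting outside $B_n$ can first enter it only through $B'_n$. Thus $S_n(B_n)=0$ infinitely often, and $\mu(\eah)=0$.
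\end{proof}

\section{Logarithm laws}\label{sec:log}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By \cite[\S2.6]{DW}, $\pi_*\mu$ is locally comparable to Lebesgue measure, and $V(r)$ is comparable to $r^{\dim_\R\M}$ for small $r$. Each point of a metric sphere is joined to the center by a geodesic, so at every small scale it is close to a ball of comparable size that misses the sphere. By the Lebesgue density theorem spheres are null, and $V$ is continuous.

Given $a>0$, choose decreasing radii $r_n$ with $V(r_n)=a(\log\log n)/n$ for large $n$. Let $B_n$ be the preimage in $\D$ of the closed ball of radius $r_n$ about $X$. Then $\beta=1/a$.

We check that this family is thin. Lift $\xi$ to a differential $\tilde\xi$ over Teichm\"uller space. Teichm\"uller disks are isometrically embedded: the surfaces underlying $h\tilde\xi$ and $h'\tilde\xi$ are at distance $\log\norm{h'h^{-1}}$. Suppose $r_n\le1$. By proper discontinuity, the number of lifts of $X$ within $1+\log2$ of any given point is bounded in terms of $X$. For each lift, the $h$ for which $h\tilde\xi$ lies over its $r_n$--ball are contained in a set $\{h\mid\norm{hh_0^{-1}}\le e^{2r_n}\}$, of volume $O(r_n^2)$. Hence
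\[\vol\{h\mid\norm h\le2,\ h\xi\in B_n\}=O_X(r_n^2),\]
which decays polynomially in $n$.

If $a>1$, Theorem \ref{thm:always}(3) shows that almost surely $d_n(\xi,X)\le r_n$ for all large $n$. If $a<1$, Theorem \ref{thm:always}(2) shows that almost surely $d_n(\xi,X)>r_n$ infinitely often. Letting $a\to1$ from both sides proves the first assertion. The second follows from the estimate for $V(r)$.
\end{proof}

\end{document}
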